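\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\mb}{\binom{n}{\lfloor n/2\rfloor}}

\title{The method of cutting chains for largest families with excluded subposets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $La(n,P)$ be the maximum number of subsets of $[n]$ that can be chosen without creating a weak copy of the poset $P$. Burcsi and Nagy bounded $La(n,P)$ in terms of the size and height of $P$, and deduced its exact value for all posets built from seven base posets by two operations. We give a simpler proof of both theorems, without double chains or an embedding procedure. By cutting ordinary chains in two, we show that a variant of the Lubell bound is additive, up to a loss of $1$, when one poset is placed above another. This reduces the upper bound to the trivial case of an excluded antichain.
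\end{abstract}

\section{Introduction}

Write $[n]=\{1,2,\dots,n\}$. We consider families $\F\subseteq 2^{[n]}$ in which a given pattern of inclusions does not occur. All posets are finite and nonempty.

\begin{definition}
A \emph{copy} of a poset $P$ in $\F$ is the image of an injection $f:P\to\F$ such that $f(a)\subsetneq f(b)$ whenever $a<b$. Further inclusions are allowed. If there is a copy, $\F$ \emph{contains} $P$; otherwise it is \emph{$P$-free}. The maximum size of a $P$-free family $\F\subseteq 2^{[n]}$ is $La(n,P)$.
\end{definition}

\begin{notation}
A \emph{level} consists of all subsets of $[n]$ of one size. The \emph{$m$ middle levels} are those with sizes from $\lfloor\frac{n-m+1}{2}\rfloor$ to $\lfloor\frac{n+m-1}{2}\rfloor$, and $\Sigma(n,m)$ is the number of sets in them. We write $L(P)$ for the largest size of a totally ordered subset of $P$, and put
\[ b(P)=\frac{|P|+L(P)}{2}-1. \]
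\end{notation}

The subject starts from the following result, whose case $k=1$ is due to Sperner \cite{Sper}.

\begin{theorem}[Erd\H{o}s \cite{Erd}]\label{erdos}
If $P$ is a totally ordered set with $k+1$ elements and $k\le n$, then $La(n,P)=\Sigma(n,k)$.
\end{theorem}

Burcsi and Nagy \cite{BN} proved that $La(n,P)\le b(P)\mb$ for every $P$, and that $La(n,P)=\Sigma(n,b(P))$ for an infinite class of posets. These are Theorems \ref{bound} and \ref{main} below. Their proof replaces the chains of Lubell's argument \cite{Lub} by larger structures called double chains. It counts the double chains through a set, and then embeds $P$ greedily into every large enough subset of an infinite double chain. The later proofs and refinements by Chen and Li \cite{CL}, Gr\'osz, Methuku and Tompkins \cite{GMT}, and Guo, Chang, Chen and Li \cite{GCCL} also construct an auxiliary structure and embed $P$ into its large subsets.

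We need neither step. Both are replaced by one inequality, Lemma \ref{cut}, proved by averaging over ordinary chains. After that lemma, it is enough to know that any $a$ sets form a copy of the $a$-element antichain. For the exact results, one count handles all seven base posets. The proofs are self-contained.

\section{The method of cutting chains}

We use the notation $[X,Y]=\{Z: X\subseteq Z\subseteq Y\}$, with a round bracket when an end is left out. A \emph{chain} of $[X,Y]$ goes from $X$ to $Y$, adding one element at a time.

\begin{definition}
Let $\F\subseteq 2^{[n]}$, where $n\ge0$. The \emph{score} of a chain of $2^{[n]}$ is the number of members of $\F$ on it, except that a member which is an end of the chain counts only $\frac12$. The \emph{weight} $w(\F)$ is the average score of the chains. Let $W(P)$ be the supremum of $w(\F)$ over all $n$ and all $P$-free families $\F\subseteq2^{[n]}$.
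\end{definition}

An interval $[X,Y]$ is isomorphic to $2^{[|Y|-|X|]}$, so scores and weights are also defined inside intervals. By symmetry, a set of size $k$ lies on a fraction $1/\binom nk$ of the chains of $2^{[n]}$. Hence
\begin{equation}\label{weight}
w(\F)=\sum_{F\in\F}\frac{1}{\max\left\{2,\binom{n}{|F|}\right\}}.
\end{equation}
In particular, \emph{every set weighs at most $\frac12$}. The sum (\ref{weight}) also arises in \cite{BN}, from the count of double chains. The passage from weight to size is standard (see \cite{BN, GLL}).

\begin{lemma}\label{size}
Let $\F\subseteq2^{[n]}$ and $w(\F)\le m$. If $n\ge2$, then $|\F|\le m\mb$. If $m$ is an integer and $n\ge m+1$, then $|\F|\le\Sigma(n,m)$.
\end{lemma}

\begin{proof}
For $n\ge 2$ every set weighs at least $1/\mb$, which gives the first claim. In the second, the $m$ middle levels avoid $\emptyset$ and $[n]$, so their total weight is $m$. They consist of $\Sigma(n,m)$ lightest sets, so any larger family weighs more than $m$.
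\end{proof}

\begin{definition}
The poset $P_1\oplus P_2$ is the disjoint union of $P_1$ and $P_2$, with every element of $P_1$ placed below every element of $P_2$.
\end{definition}

\begin{lemma}\label{cut}
For all posets $P_1$ and $P_2$,
\[ W(P_1\oplus P_2)\le W(P_1)+W(P_2)+1. \]
\end{lemma}

\begin{proof}
Let $\F\subseteq 2^{[n]}$ be $(P_1\oplus P_2)$-free. We may assume that $\F$ contains $P_1$, since otherwise $w(\F)\le W(P_1)$. Given a chain, let $Y$ be its first set for which $\F\cap[\emptyset,Y]$ contains $P_1$. We cut the chain at $Y$ if $Y$ itself is needed for the copy, and just below $Y$ if it is not.
\begin{enumerate}
\item[(i)] If $\F\cap[\emptyset,Y)$ is $P_1$-free, let $X=Y$ and
\[ \F_1=\F\cap[\emptyset,X),\qquad \F_2=\F\cap(Y,[n]]. \]
\item[(ii)] If $\F\cap[\emptyset,Y)$ contains $P_1$, then $Y\ne\emptyset$. Let $X$ be the set just before $Y$ on the chain, and
\[ \F_1=\F\cap[\emptyset,X],\qquad \F_2=\F\cap[Y,[n]]. \]
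\end{enumerate}
The family $\F_1$ is $P_1$-free, by assumption in (i) and by the choice of $Y$ in (ii). The family $\F_2$ is $P_2$-free, because in both cases $\F$ has a copy of $P_1$ lying strictly below all of $\F_2$.

Group the chains by their cut $(X,Y)$. If this cut occurs, then \emph{every} chain through $X$ and $Y$ has it. Indeed, each set $Z$ before $Y$ on such a chain satisfies $\F\cap[\emptyset,Z]\subseteq\F_1$, so the chain gives the same $Y$, and hence the same case and the same $X$. Thus the group is obtained by joining an arbitrary chain of $[\emptyset,X]$ to an arbitrary chain of $[Y,[n]]$.

Score these two pieces in their own intervals, with respect to $\F_1$ and $\F_2$. Their average scores are at most $W(P_1)$ and $W(P_2)$. The score of the whole chain exceeds the sum of the scores of its pieces by at most $1$: in (i) only $Y$ is left uncounted, and in (ii) at most $\frac12$ is lost at each of $X$ and $Y$. So the average score is at most $W(P_1)+W(P_2)+1$ in every group, and therefore over all chains.
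\end{proof}

\begin{remark}
Averaging over groups of chains is the partition method of Griggs, Li and Lu \cite{GLL, GL1}. The closest partition we know is that of Patk\'os \cite{Pat}, who marks the first set of a chain that has a large antichain of $\F$ below it, and obtains asymptotic bounds. Griggs and Li \cite{GL2} proved a subadditivity lemma for two posets glued at a common element. What we add is the choice between the cuts (i) and (ii), which, with the half weights, limits the loss to $1$ for arbitrary $P_1$ and $P_2$.
\end{remark}

\section{An upper bound for every poset}

\begin{theorem}[Burcsi, Nagy \cite{BN}]\label{bound}
For every poset $P$ and every $n\ge2$,
\begin{equation}\label{first}
La(n,P)\le b(P)\mb.
\end{equation}
Whenever $b(P)$ is an integer and $n\ge b(P)+1$,
\begin{equation}\label{second}
La(n,P)\le\Sigma(n,b(P)).
\end{equation}
\end{theorem}

\begin{proof}
Let $L=L(P)$. Repeatedly removing all minimal elements splits $P$ into antichains $A_1,\dots,A_L$ (Mirsky's decomposition \cite{Mir}). Every copy of $A_1\oplus\dots\oplus A_L$ is a copy of $P$. An $A_i$-free family has at most $|A_i|-1$ members, each of weight at most $\frac12$. By Lemma \ref{cut},
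\begin{equation}\label{sum}
W(P)\le\sum_{i=1}^L W(A_i)+L-1\le\sum_{i=1}^L\frac{|A_i|-1}{2}+L-1=b(P).
\end{equation}
Lemma \ref{size} now gives both bounds.
\end{proof}

The assumption $n\ge2$ is also made in the counting lemma of \cite{BN}. It is necessary, as (\ref{first}) fails for $n=1$ and the two-element antichain.

\begin{remark}
Although we do not need it, the same proof gives a logarithmic bound, because any $k$ sets weigh at most $\log_2(k+1)$. This is clear for $n=0$. For $n\ge1$, list the sets from heaviest to lightest, taking the levels in the order $0,n,1,n-1,\dots$. For $1\le j\le n$, the first $j+1$ levels weigh $j$. They contain at least $2^j$ sets, since their sizes are termwise at least $\binom j0,\binom jj,\binom j1,\binom j{j-1},\dots$. So the estimate holds at the corresponding values of $k$ and at $k=0$. Between these values the weight of the first $k$ sets is linear in $k$, while the logarithm is concave.

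Hence $W(A_i)\le\log_2|A_i|$. The first inequality of (\ref{sum}) and concavity give, for $n\ge2$,
\[ La(n,P)\le\left(L\log_2\frac{|P|}{L}+L-1\right)\mb. \]
The coefficient obtained in \cite{GMT} is $L\log_2(|P|/L+2)+2L$.
\end{remark}

\section{Exact values}

We turn to the posets for which Burcsi and Nagy showed that (\ref{second}) is an equality.

\begin{definition}
Let $e(P)$ be the largest $m$ such that, for every $n$, any $m$ consecutive levels of $2^{[n]}$ form a $P$-free family. The \emph{span} of a copy of $P$ is the difference between the largest and the smallest size of its sets.
\end{definition}

\begin{definition}
Let $K(a_1,\dots,a_h)=A_1\oplus\dots\oplus A_h$, where the \emph{layer} $A_i$ is an antichain with $a_i$ elements. The seven \emph{base posets} are
\begin{gather*}
E=K(1),\qquad B=K(2,2),\qquad D_3=K(1,3,1),\qquad Q=K(2,3,2),\\
R=K(1,4,4,1),\qquad S=K(1,4,2),\qquad S'=K(2,4,1).
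\end{gather*}
When $P_1$ has a greatest element and $P_2$ has a least one, merging these two elements of $P_1\oplus P_2$ gives the poset $P_1\otimes P_2$.
\end{definition}

In the next lemma the two operations are treated as in \cite{BN}. For the base posets we count the sets between consecutive unions, an idea used for other posets in \cite{GLL, GMT, Pat}; unions also appear in the argument for $R$ in \cite{BN}.

\begin{lemma}\label{span}
If $P$ is obtained from base posets by the operations $\oplus$ and $\otimes$, then $b(P)$ is an integer and every copy of $P$ has span at least $b(P)$.
\end{lemma}

\begin{proof}
Take a copy of a base poset, and divide its layers into blocks at the bars shown below.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccccccc}
P & E & B & D_3 & Q & R & S & S'\\ \hline
\text{layers} & 1 & 2\,|\,2 & 1,3,1 & 2\,|\,3\,|\,2 & 1,4\,|\,4,1 & 1,4\,|\,2 & 2\,|\,4,1\\
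\text{block sizes } c & 1 & 2,2 & 5 & 2,3,2 & 5,5 & 5,2 & 2,5\\
\sum\lceil\log_2c\rceil & 0 & 1+1 & 3 & 1+2+1 & 3+3 & 3+1 & 1+3\\
b(P) & 0 & 2 & 3 & 4 & 6 & 4 & 4
\end{array}
\]
At each bar, form the union of the sets below it. This union is contained in every set above the bar. The sizes of the unions divide the range from the smallest to the largest size in the copy into segments, one for each block.

A block of $c$ sets has a segment of length at least $\lceil\log_2c\rceil$. For $c=2$, this is because both sets lie on the same side of the adjacent union and at most one equals it. Every other block lies in an interval $[X,Y]$, each end of which is an adjacent union or the least or greatest set of the copy. Its segment then has length $|Y|-|X|$, and $c\le2^{|Y|-|X|}$. The span is the sum of the lengths, so the table proves the lemma for the base posets.

In a copy of $P_1\oplus P_2$, the sets representing $P_1$ are strictly smaller than those representing $P_2$. So the span is at least the sum of the two spans plus $1$. In a copy of $P_1\otimes P_2$ the two spans add exactly. Both size and height add under $\oplus$, and both are one less under $\otimes$, so
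\[ b(P_1\oplus P_2)=b(P_1)+b(P_2)+1,\qquad b(P_1\otimes P_2)=b(P_1)+b(P_2). \]
The lemma follows by induction on the number of operations.
\end{proof}

\begin{theorem}[Burcsi, Nagy \cite{BN}]\label{main}
If $P$ is obtained from $E,B,D_3,Q,R,S,S'$ by the operations $\oplus$ and $\otimes$, and $n\ge b(P)+1$, then
\[ La(n,P)=\Sigma(n,b(P))=\Sigma(n,e(P)). \]
\end{theorem}

\begin{proof}
Let $b=b(P)$. By Lemma \ref{span}, any $b$ consecutive levels are $P$-free, so $e(P)\ge b$ and $La(n,P)\ge\Sigma(n,b)$. By (\ref{second}), $La(n,P)\le\Sigma(n,b)$. The $b+1$ middle levels have more sets than this, so they contain $P$, and $e(P)=b$.
\end{proof}

\begin{remark}
As noted in \cite{BN}, the special cases include Theorem \ref{erdos} (for $n\ge k+1$), the equality $La(n,B)=\Sigma(n,2)$ of De Bonis, Katona and Swanepoel \cite{DKS} (for $n\ge3$), and the equality $La(n,D_3)=\Sigma(n,3)$ of Griggs, Li and Lu \cite{GLL} (for $n\ge4$).
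\end{remark}

\end{document}
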